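# Certified Knot Factorisation, with Diagrams as Output

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the complete prime factorisation of a knot has a certificate that can be checked in polynomial time. From an $n$-crossing diagram and this certificate, the verifier produces diagrams of all the prime summands, with $O(n)$ crossings in total. In particular, prime knot recognition, which was known to be in coNP, is also in NP. The proof has two ingredients: a way to carry diagrams through the crushing of normal spheres, and primality certificates built from branched covers of polynomial degree. For fibred knots, the degree bound uses the recent zero-free half-plane for Dedekind zeta functions.

## 1 Introduction

In computational $3$-manifold topology, it is usually easier to certify that a surface exists than to certify that it does not. Unknot recognition is the model case. Hass, Lagarias and Pippenger placed it in NP by exhibiting a spanning disc [HLP99]. Membership of coNP came much later: Kuperberg proved it under the Generalised Riemann Hypothesis (GRH) [Kup14], and Lackenby removed that assumption [Lac21].

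The same asymmetry arises for Schubert's decomposition of a knot into primes [Sch49]. We consider three problems. Throughout, $n$ is the number of crossings in the input.

**Problem 1** (Knot Factorisation).
INPUT: A diagram of an oriented knot $K$.
OUTPUT: Oriented diagrams of the prime summands of $K$, with multiplicity.

**Problem 2** ($k$-Summands).
INPUT: A diagram of a knot $K$, and an integer $k$.
QUESTION: Does $K$ have $k$ or more prime summands?

**Problem 3** (Prime Knot Recognition).
INPUT: A diagram of a knot $K$.
QUESTION: Is $K$ prime?

Baldwin and Sivek showed that being composite is in NP [BS19]. He, Sedgwick and Spreer extended this to Problem 2, and gave a factorisation algorithm based on crushing normal spheres [HSS25]. Their work leaves two gaps. First, their certificate shows that a knot can be split, but not that the splitting is complete. Second, their algorithm returns each summand as a loop of edges in a triangulated $3$-sphere, rather than as a diagram. Recovering a diagram from a general triangulation is a difficult problem in itself [DOR22].

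Our main theorem closes both gaps.

**Theorem 4.** *There is a polynomial-time verifier that takes a knot diagram and a certificate, and either rejects or outputs a list of diagrams, with the following properties.*

*(a) Any list that it outputs is the prime factorisation of the input knot, and has $O(n)$ crossings in total.*

*(b) Every input has an accepted certificate of length polynomial in $n$.*

**Corollary 5.** *Problems 2 and 3 are in $\mathsf{NP}\cap\mathsf{coNP}$. Hence neither is NP-hard unless $\mathsf{NP}=\mathsf{coNP}$.*

We also obtain a deterministic algorithm.

**Theorem 6.** *Problem 1 can be solved in time $2^{O(n)}$, with $O(n)$ crossings in the output. Apart from the searches for normal spheres and the unknot tests, both already needed in [HSS25], the algorithm runs in polynomial time.*

The diagrams come from the dual view of crushing, which goes back to Matveev's work on spines [Mat07]. The handlebody dual to a crushed triangulation sits inside the handlebody dual to the original one. We show that this inclusion preserves knot types, and that complexity does not accumulate over successive crushes. The existence of small diagrams is not new: Lackenby proved that the crossing numbers of the summands add up to at most $152n$ [Lac09]. Our constant is worse, but we compute the diagrams in polynomial time from the sequence of crushes.

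To certify primality, we reduce to Lackenby's certificate of irreducibility for manifolds with positive first Betti number [Lac21]. For a prime knot that is a satellite or is not fibred, a cyclic branched cover of degree $O(n)$ contains an incompressible surface of genus at most $n$. We cut along this surface, following Haraway and Hoffman's treatment of tori [HH19]. The construction of the surface in the hyperbolic case follows ideas of Cooper and Long [CL99] and Li [Li02].

For fibred knots we use a different argument. We build a polynomial-size family of metabelian branched covers, in one of which any given decomposing sphere must lift to a non-separating sphere. As in [Kup14], this needs a prime modulo which a given polynomial has a root. Here the prime itself is polynomially bounded, so the covers can be written down.

That bound (Theorem 10) rests on the zero-free half-plane for Dedekind zeta functions, obtained in 2026 by Cureton and Thorner with a Lean formalisation [CT26]; see also [Liu26]. These are recent preprints, so we isolate their role. They are used only to bound the *length* of the certificate for fibred prime summands, and GRH would serve equally well. Theorem 4(a) and Theorem 6 do not use them.

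The closest work on primality concerns hyperbolicity. Baroni's thesis studies certificates of hyperbolicity for fibred manifolds [Bar25]. Baroni and Lackenby have announced that hyperbolic knot recognition is in NP (see [BS26]). Together with [BS19], [HH19] and Lemma 12 below, that announced result would give another proof that Problem 3 is in NP. We use neither work.

Section 3 constructs the incompressible surfaces, and Section 4 shows how to track diagrams. We prove Theorem 6 in Section 5, and Theorem 4 and Corollary 5 in Section 6.

## 2 Background

### 2.1 Knots and branched covers

We work in the piecewise linear category, with oriented knots in an oriented $\mathbb S^3$. A knot is **composite** if it is a connected sum of two nontrivial knots. It is **prime** if it is nontrivial and not composite. Every nontrivial knot is a torus knot, a satellite knot or a hyperbolic knot [Thu82], and torus knots are fibred.

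We use the following classical facts [BZ03]. The genus $g(K)$ is additive, and $g(K)\leqslant n/2$. The Alexander polynomial $\Delta_K(s)$ is the determinant of a square presentation matrix of the Alexander module $\mathcal A$. We normalise it to be a polynomial with nonzero constant term. It is multiplicative, and satisfies $\Delta_K(1)=\pm1$ and $\deg\Delta_K\leqslant 2g(K)$. If $K$ is fibred, then $\deg\Delta_K=2g(K)$ and $\Delta_K(0)=\pm1$.

Let $\Sigma_d(K)$ be the $d$-fold cyclic cover of $\mathbb S^3$ branched over $K$. Then
$$H_1(\Sigma_d(K))\cong\mathcal A/(s^d-1)\mathcal A .$$
If $d$ is a power of $2$, then $H_1(\Sigma_d(K);\mathbb F_2)=0$.

We can triangulate $\Sigma_d(K)$ in time polynomial in $n$ and $d$. Start with a triangulation of $\mathbb S^3$ having $K$ in its $1$-skeleton, and find an integral $2$-chain bounded by $K$. Take $d$ copies of each tetrahedron, and shift the copies across each face by the coefficient of that face.

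The next lemma is well known.

**Lemma 7.** *Let $d\geqslant2$. If $K=K_1\#K_2$, then $\Sigma_d(K)=\Sigma_d(K_1)\#\Sigma_d(K_2)$, and this manifold is reducible when $K_1$ and $K_2$ are nontrivial. If $K$ is prime, then $\Sigma_d(K)$ and all its finite covers are irreducible.*

*Proof.* A decomposing sphere lifts to a sphere, which gives the connected sum. By the Smith conjecture [MB84], $\Sigma_d(K_i)\neq\mathbb S^3$ when $K_i$ is nontrivial.

Suppose that $K$ is prime and $\Sigma_d(K)$ is reducible. The equivariant sphere theorem [MSY82, Dun85] gives an essential sphere $S$ that is equal to or disjoint from each of its translates. After passing to a parallel copy, we may assume that no deck transformation exchanges its sides. The image of $S$ is then a sphere meeting $K$ in zero or two points. Since $K$ is prime, this sphere bounds a ball that meets $K$ in the empty set or in a trivial arc. Lifting this ball shows that $S$ is inessential, a contradiction. Finally, covers of orientable irreducible $3$-manifolds are irreducible [MSY82]. ∎

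### 2.2 Crushing normal spheres

A triangulation is a finite set of tetrahedra with faces glued affinely in pairs. We refer to [HSS25, Section 2] for normal surface terminology. An **edge-ideal triangulation** $(\mathcal T,\ell)$ is a triangulation of $\mathbb S^3$ together with an embedded loop $\ell$ of edges.

**Crushing** a normal sphere $S$ has the following combinatorial description [JR03, Bur14]. The tetrahedra containing no quad of $S$ **survive**. Label the corners of any other tetrahedron so that its quads separate $01$ from $23$. This tetrahedron has two **folds**, which match face $012$ with $013$, and face $023$ with $123$. Starting at a face of a surviving tetrahedron, follow gluings and folds alternately until this **chain** reaches another face of a surviving tetrahedron. The crushed triangulation consists of the surviving tetrahedra, glued according to the chains.

Call a normal sphere **suitable** if it is a quad vertex surface and meets $\ell$ in zero or two points.

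**Theorem 8** ([HSS25, Sections 3, 4 and 6.1]). *Let $(\mathcal T,\ell)$ be an edge-ideal triangulation with $t$ tetrahedra.*

*(a) If $\ell$ is composite, then a suitable sphere exists. The coordinates of any suitable sphere have bit length polynomial in $t$.*

*(b) Crushing a suitable sphere leaves fewer than $t$ tetrahedra, and every resulting component is a $3$-sphere. At most two components inherit a loop of edges, and $\ell$ is the connected sum of these loops. (The empty sum is the unknot.)*

*(c) In polynomial time, one can test whether a surface is suitable, crush it, and find the inherited loops.*

Surviving tetrahedra keep their orientations, and the loops inherit their directions from $\ell$. The cutting, capping and flattening steps that prove (b) respect both, so (b) holds for oriented knots. To compute the directions, apply the orbit counting used for (c) to directed segments of edges.

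### 2.3 Known certificates and bounds

**Theorem 9.**

*(a) Unknottedness [HLP99], knottedness [Lac21], and the condition $g(K)\leqslant g$ [AHT06] are in NP. Unknottedness can be decided in time $2^{O(n)}$ [HLP99].*

*(b) Irreducibility of a triangulated closed orientable $3$-manifold with $b_1>0$ is in NP [Lac21, Theorem 1.6].*

*(c) With $t$ tetrahedra, the coordinates of a fundamental normal surface are at most $t2^{7t+2}$ [HLP99, Lemma 6.1].*

*(d) The components of a normal surface, and their topological types, can be computed in polynomial time from its binary coordinates [AHT06].*

*(e) The exterior of a connected normal surface $S$ in a compact orientable $3$-manifold can be triangulated in time polynomial in the input length and $|\chi(S)|$ [HH19, Proposition 13].*

Cureton and Thorner [CT26, Theorem 1.1] show that no Dedekind zeta function has a zero with real part greater than $31/32$. Baldwin and Sivek [BS26, Theorem 2.1] derive the following from any such uniform half-plane.

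**Theorem 10.** *Every nonconstant irreducible $f\in\mathbb Z[s]$ has a root modulo some prime that is bounded by a universal polynomial in $\deg f$ and $\log\|f\|$. Here $\|f\|$ is the largest absolute value of a coefficient of $f$.*

## 3 Existence of incompressible surfaces in branched covers

The goal of this section is the following statement.

**Proposition 11.** *Let $K$ be a prime knot with an $n$-crossing diagram, and suppose that $K$ is a satellite or is not fibred. Let $d\geqslant 9n+4$ be a power of $2$. Then every triangulation of $\Sigma_d(K)$ contains a connected, orientable, incompressible fundamental normal surface with genus between $1$ and $n$.*

### 3.1 Satellite knots

**Lemma 12.** *If $K$ is a prime satellite knot and $d\geqslant2$, then $\Sigma_d(K)$ contains an incompressible torus.*

*Proof.* An essential torus in the exterior of $K$ bounds a solid torus $V\supset K$ whose complement is a nontrivial knot exterior. No meridian disc of $V$ misses $K$. If one met $K$ exactly once, then $K$ would be the sum of the core of $V$ and another knot. Primality would force that knot to be trivial, making $\partial V$ boundary-parallel. So every meridian disc meets $K$ at least twice.

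The preimage of $\partial V$ is incompressible on the outside, where the cover is unbranched. Suppose that it compresses on the inside. The equivariant loop theorem [MY81] gives a compressing disc that is equal to or disjoint from each of its translates. Its stabiliser acts freely on its boundary, so is either trivial or a group of rotations about one point. The image of the disc is therefore a meridian disc of $V$ meeting $K$ at most once, a contradiction. ∎

### 3.2 Non-fibred hyperbolic knots

Let $K$ be hyperbolic and not fibred, and let $F$ be a Seifert surface of minimal genus $g$. Cut the exterior of $K$ along $F$ to obtain an irreducible manifold $M$. Its boundary consists of incompressible copies $F^-$ and $F^+$ of $F$, joined by an annulus $\partial F\times[0,1]$ whose vertical arcs come from meridians.

A **product disc** is a properly embedded disc in $M$ bounded by two vertical arcs, an essential **bottom** arc in $F^-$, and an essential **top** arc in $F^+$. A **strip of length $r$** is a sequence of arcs $\beta_0,\dots,\beta_r$ in $F$ such that each pair $\beta_i,\beta_{i+1}$ is, up to isotopy, the bottom and top of a product disc. Bounds on the length of a strip appear in [CL99, Li02]. We prove the version that we need.

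Call a connected subsurface $Q\subseteq F$ **rooted** if it contains a collar of $\partial F$ and none of its boundary curves bounds a disc in $F$. Put
$$c(Q)=\operatorname{genus}(Q)-\chi(Q),\qquad\text{so that}\quad 0\leqslant c(Q)\leqslant 3g-1 .$$
If $Q\subseteq Q'$ are rooted, then $c(Q)\leqslant c(Q')$, with equality only if they are isotopic. Indeed, $Q'\setminus Q$ has no disc components, and an annulus component either is a collar or increases the genus.

A finite family of essential arcs **fills** a rooted subsurface. To obtain it, put the arcs in minimal position, take a neighbourhood of their union with $\partial F$, and add all complementary discs. Up to isotopy, this is the smallest rooted subsurface containing the arcs.

**Lemma 13.** *There is no strip of length $3g$.*

*Proof.* We first recall the maximal product region. Consider embeddings of $P\times[0,1]$ in $M$ that extend $\partial F\times[0,1]$, where $P=P\times\{0\}\subseteq F^-$ is rooted and $P\times\{1\}\subseteq F^+$. Choose one maximising $c(P)$.

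Every product disc can be isotoped into this region, by the following standard argument. Incompressibility and irreducibility let us remove all intersections with the frontier annuli except vertical arcs. Consider a remaining rectangle of the disc outside the region. If its bottom arc were essential in $F\setminus P$, we could add the rectangle to the region, fill in any resulting balls, and increase $c(P)$. So the rectangle is parallel into the frontier, and can be removed.

Let $f\colon P\to F$ send the bottom of the region to its top. Choose a basepoint on $\partial F$, and let $\mu$ and $\lambda$ be the meridian and longitude in the knot group $G$. With a suitable orientation of $\mu$, we have $f_*(w)=\mu^{-1}w\mu$. Since $K$ is not fibred, $P\neq F$.

Suppose that $\beta_0,\dots,\beta_{3g}$ is a strip, and let $Q_j$ be filled by $\beta_0,\dots,\beta_j$. The numbers $c(Q_j)$ are nondecreasing and lie between $1$ and $3g-1$. Hence $Q:=Q_j$ is isotopic to $Q_{j+1}$ for some $j<3g$.

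The arcs $\beta_0,\dots,\beta_j$ are bottoms of product discs, so we may assume $Q\subseteq P$. The surface $f(Q)$ is filled by $\beta_1,\dots,\beta_{j+1}$, and so can be isotoped into $Q$. As $c(f(Q))=c(Q)$, it is isotopic to $Q$, and we may take the isotopy to fix $\partial F$. Thus $\mu$ normalises $H=\pi_1(Q)$, and acts on it by a homeomorphism of $Q$.

Since $Q\neq F$, it has a boundary curve $\gamma\neq\partial F$. Some power of the homeomorphism preserves $\gamma$. Viewing $\gamma$ as an element of $H$, we get $\mu^{-r}\gamma\mu^r=w\gamma w^{-1}$ for some $r\geqslant1$ and $w\in H$. So $\gamma$ commutes with $z=\mu^rw$. The group $G$ is torsion-free, $\gamma$ is nontrivial and null-homologous, and $z$ is not null-homologous. Hence $\langle\gamma,z\rangle\cong\mathbb Z^2$. By hyperbolicity,
$$\langle\gamma,z\rangle\subseteq h\langle\mu,\lambda\rangle h^{-1}\qquad\text{for some }h\in G.$$

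Now let $G$ act on the Bass–Serre tree dual to $F$. Let $e$ be the edge with stabiliser $\pi_1(F)$, and let $L=\bigcup_i\mu^ie$ be the axis of $\mu$. Since $\mu$ normalises $H$, the group $H$ fixes $L$ pointwise. In particular $w$ and $\lambda$ do. Therefore $z$ has axis $L$. But $z$ is also of the form $h\mu^r\lambda^ah^{-1}$, which has axis $hL$. So $hL=L$.

The action preserves edge orientations, so $h$ translates $L$. Multiplying $h$ on the right by a power of $\mu$, we may assume that $h$ fixes $e$; that is, $h\in\pi_1(F)$. Then $\gamma$ is conjugate in $\pi_1(F)$ to a power of $\lambda$, and so is parallel to $\partial F$. This forces $Q$ to be a collar of $\partial F$, which is impossible because it contains the essential arc $\beta_0$. ∎

Let $M_m$ be a stack of $m$ copies of $M$. It contains incompressible copies $F_0,\dots,F_m$ of $F$. Its boundary is $F_0\cup A\cup F_m$, where $A=\partial F\times[0,m]$.

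**Lemma 14.** *If $m\geqslant 9g+2$, then $\partial M_m$ is incompressible in $M_m$.*

*Proof.* Suppose not. Choose a compressing disc $D$ whose boundary meets $A$ in $2r$ vertical arcs, with $r$ minimal. Since $F_0$ and $F_m$ are incompressible, $r\geqslant1$. After removing closed curves of intersection, $D$ meets each $F_i$ in exactly $r$ arcs.

These arcs are essential in $F_i$. For $i\in\{0,m\}$, an outermost inessential arc could be pushed across $A$, reducing $r$. For the other $i$, we could boundary-compress $D$ along the disc cut off by an outermost inessential arc. This gives two discs whose boundaries cross $A$ only $2r-2$ times in total, and at least one of them is a compressing disc.

The $r(m-1)$ interior arcs cut $D$ into $1+r(m-1)$ regions. Each region $R$ lies in one copy of $M$, and has $q_R\geqslant1$ bottom arcs and equally many top arcs. Counting bottom arcs gives $\sum q_R=rm$. Hence
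$$\sum_R(q_R-1)=r-1,\qquad\text{and so}\qquad\sum_{q_R\geqslant2}q_R\leqslant2(r-1).$$
There are therefore more than $r(m-2)$ regions with $q_R=1$, and these are product discs.

Group these product discs into maximal strips. Each strip starts either on $F_0$ or at a top arc of a region with $q_R\geqslant2$. So there are fewer than $3r$ strips. One of them has length greater than $(m-2)/3\geqslant3g$, contradicting Lemma 13. ∎

### 3.3 Passing to a fundamental surface

*Proof of Proposition 11.* If $K$ is a satellite, Lemma 12 gives an incompressible torus. Otherwise $K$ is hyperbolic and not fibred. Put $m=d/2$, so that $m\geqslant9g+2$. Two opposite lifts of $F$ meet along the branch curve to form a closed surface of genus $2g\leqslant n$. Both sides of this surface are homeomorphic to $M_m$, so it is incompressible by Lemma 14.

The manifold $\Sigma_d(K)$ is irreducible by Lemma 7. It is also a mod $2$ homology sphere, so all its closed surfaces are orientable. Among the connected incompressible normal surfaces with genus between $1$ and $n$, choose $S$ of least weight.

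Suppose that $S$ is not fundamental. Then $S=S_1+S_2$ for connected incompressible surfaces $S_1$ and $S_2$, neither of which is a sphere ([JO84]; see [Mat07, Lemma 3.3.30 and Theorem 4.1.36]). Euler characteristic is additive, so $\chi(S)\leqslant\chi(S_1)\leqslant0$. Since $S_1$ has smaller weight than $S$, this contradicts the choice of $S$. ∎

## 4 Tracking diagrams under crushing

We now show how to move each loop produced by crushing back into the initial triangulation, where it can be drawn.

### 4.1 Cores and sparse links

Give each tetrahedron barycentric coordinates $x_0,\dots,x_3$. Its **core** is the polytope on which all four coordinates are at most $2/5$. The core meets each face of the tetrahedron in a **core triangle**. Its other faces are four **hexagons** $\{x_i=2/5\}$, one for each corner. The hexagons meet in six **seams** $\{x_i=x_j=2/5\}$, one for each edge.

Let $H(\mathcal T)$ be the union of the cores in a triangulation $\mathcal T$. It is the complement of an open regular neighbourhood of the $1$-skeleton. The seams belonging to an edge $e$ close up into a curve on $\partial H(\mathcal T)$, which we call the **belt** of $e$. Each belt bounds a disc transverse to its edge, and these discs cut the neighbourhood into one ball $B_v$ for each vertex $v$. Thus $\mathcal T$ is obtained from $H(\mathcal T)$ by attaching $2$-handles along the belts, followed by $3$-handles.

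A **marked point** is the midpoint of a seam or of a side of a core triangle. A link in $H(\mathcal T)$ is **sparse** if it is transverse to the faces of $\mathcal T$ and meets each tetrahedron in at most six straight segments with marked endpoints. Each face has three marked points, so a sparse link crosses each face at most three times.

**Lemma 15.** *Given an edge-ideal triangulation $(\mathcal T,\ell)$, we can compute in polynomial time a sparse knot isotopic to $\ell$.*

*Proof.* For each edge $e$ of $\ell$, choose a marked point $p_e$ on its belt. Consider a vertex $v$ of $\ell$, with incoming edge $e$ and outgoing edge $e'$ (possibly $e=e'$). The hexagons at $v$ are joined along sides of core triangles in the same pattern as the triangles of the link of $v$. So we can join $p_e$, at the head of $e$, to $p_{e'}$, at the tail of $e'$, by a path that visits each hexagon at most once. Realise this path by straight segments between marked points.

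These paths form a knot with at most four segments in each tetrahedron. The loop $\ell$ meets each $B_v$ in at most one arc, and this arc is unknotted. Slide the point where $e$ crosses its belt disc to $p_e$. The arc in $B_v$ is then isotopic, relative to its endpoints, to the chosen path in $\partial B_v$. ∎

### 4.2 The effect of crushing on sparse links

Let $\mathcal T'$ be obtained by crushing a normal sphere $S$ in a triangulation $\mathcal T$ of $\mathbb S^3$. In a tetrahedron whose quads separate $01$ from $23$, define the **prisms**
$$P_{01}=\{x_0,\ x_1,\ x_2+x_3\leqslant 2/5\},\qquad P_{23}=\{x_2,\ x_3,\ x_0+x_1\leqslant 2/5\}.$$
Both lie in the core. They are disjoint, because $x_0+x_1\geqslant3/5$ on $P_{01}$. The prism $P_{01}$ is fibred by segments parallel to the edge $23$. These segments join the core triangles in faces $012$ and $013$, and match them exactly as the fold does. The same holds for $P_{23}$ and the other fold.

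The surviving cores, together with the prisms along the chains, therefore form a copy of $H(\mathcal T')$ with a collar inserted at each core triangle. This gives an embedding
$$\iota\colon H(\mathcal T')\longrightarrow H(\mathcal T).$$

For a sparse link $J$ in $H(\mathcal T')$, define its **lift** as follows. Keep all its segments. Wherever $J$ crosses a face, insert the corresponding fibre of each prism in that face's chain. The lift is isotopic to $\iota(J)$. It is again sparse, since each prism receives at most three segments and the folds preserve marked points.

**Lemma 16.** *Let $C$ be a component of $\mathcal T'$ that is a $3$-sphere. Then $\iota|_{H(C)}$ extends to an orientation-preserving homeomorphism $C\to\mathcal T$. In particular, a sparse knot in $C$ has the same oriented knot type as its lift.*

*Proof.* Put $H'=\iota(H(C))$, and let $X$ be the closure of its complement. We first show that the image of every belt of $C$ is null-homotopic in $X$.

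Let $S^+$ be the disjoint union of $S$ and all the vertex links. Every component of $S^+$ is a sphere. Position $S^+$ so that it meets each edge very close to the midpoint, with flat triangles and with each quad made of two flat triangles. Every elementary disc is then very close to a plane $\{x_i=1/2\}$ or $\{x_i+x_j=1/2\}$. In particular, $S^+$ is disjoint from $H'$.

Let $\gamma$ be the image of the belt of an edge of $C$. It is a union of seams and lateral edges of prisms. Choose one end of the edge. For each arc of $\gamma$, this choice selects an adjacent hexagon or lateral face of a prism. That face has the form $\{y=2/5\}$, where $y$ is a single coordinate or the sum of two coordinates appearing in the definition of the prism.

Move each point of the arc so as to increase $y$. In doing so, keep fixed the ratios among the coordinates that occur in $y$, and also the ratios among the others. Stop when the point first meets $S^+$. This happens on the nearest elementary disc close to $\{y=1/2\}$. Such a disc exists: it is a triangle if $y$ is a single coordinate, and a quad otherwise.

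The paths meet this disc transversely, so the stopping point varies continuously. They stay in $X$, since $2/5<y<3/5$ after they start. On a face of $\mathcal T$, each path runs straight towards the selected corner, so the motions in adjacent tetrahedra agree. We have thus homotoped $\gamma$ within $X$ to a loop in $S^+$. This loop lies in a sphere, so it is null-homotopic in $X$.

By Dehn's lemma, each such $\gamma$ bounds a properly embedded disc in $X$. Innermost disc exchanges make these discs disjoint. Hence $\iota$ extends over the $2$-handles, to an embedding of $C$ minus finitely many balls. By Alexander's theorem, the complement of the image is a union of balls, so the embedding extends over the $3$-handles too. The resulting homeomorphism preserves orientation, since it does so on the surviving cores. ∎

### 4.3 Drawing sparse links

We choose an initial triangulation that is easy to project. Assume $n\geqslant1$. The input diagram gives a cell decomposition of the $2$-sphere. Let $Z$ be its second barycentric subdivision, which has $O(n)$ triangles. Order the vertices of $Z$, and use this order to divide each prism of $Z\times[0,1]$ into three tetrahedra. Cone off both boundary spheres to obtain a triangulation $\mathcal T_0$ of $\mathbb S^3$.

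Draw the diagram in $Z\times\{0\}$. At each crossing, replace the two edges of the overstrand by their copies in $Z\times\{1\}$, joined on by two vertical edges. This gives an edge-ideal triangulation $(\mathcal T_0,\ell_0)$ of the input knot, with $O(n)$ tetrahedra.

**Lemma 17.** *Given a sparse link in $H(\mathcal T_0)$, we can compute in polynomial time a diagram of it with $O(n)$ crossings.*

*Proof.* The complement of the two cone points is a product $Z\times\mathbb R$. Project it to $Z$, using radial projection in the cones. Above each triangle of $Z$ lies a column of five tetrahedra. Straight segments in this column project to straight segments in the triangle.

Only finitely many configurations of segments can occur in a column. So there is a universal $\eta>0$ such that moving each endpoint by less than $\eta$, within its face or tetrahedron, does not change the link type. Move the endpoints one at a time to points of a fixed fine grid, so as to make the projection generic. This is possible because each endpoint interacts with at most two columns, and so is subject to boundedly many conditions.

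A column contains at most $30$ segments, and so contributes at most $\binom{30}{2}$ crossings. These can be read off from the coordinates. ∎

**Proposition 18.** *Starting from $(\mathcal T_0,\ell_0)$, suppose that we repeatedly crush suitable spheres, keeping the components that inherit loops. Given the spheres, we can compute in polynomial time oriented diagrams of all the final loops. These have $O(n)$ crossings in total, and their connected sum is the input knot.*

*Proof.* By Theorem 8, there are $O(n)$ crushes, each can be performed in polynomial time, and the final loops sum to the input knot. Replace each final loop by a sparse knot, using Lemma 15.

Now undo the crushes in reverse order, lifting all the knots at each step. Their union remains a sparse link, and by Lemma 16 each component keeps its oriented type. We end with a single sparse link in $H(\mathcal T_0)$. Apply Lemma 17, and read off a diagram of each component. ∎

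## 5 Algorithm

The second step below is the crushing loop of [HSS25].

**Algorithm 19.** Given a diagram of $K$, proceed as follows.

1. Build $(\mathcal T_0,\ell_0)$ as in Section 4.3, and make it the only member of a list.
2. While some member of the list contains a suitable sphere, crush that sphere. Replace the member by the resulting components that inherit loops, and record the sphere.
3. Use Proposition 18 to draw the loops that remain.
4. Discard the diagrams of the unknot, and output the rest.

*Proof of Theorem 6.* When Step 2 ends, no loop is composite, by Theorem 8(a). By Proposition 18, the output consists of prime knots that sum to $K$, and has $O(n)$ crossings. By Schubert's theorem, it is the prime factorisation.

A quad vertex surface is determined by the set of its nonzero quad coordinates. So with $t=O(n)$ tetrahedra, we can search for a suitable sphere by solving $2^{3t}$ linear systems. There are $O(n)$ searches and $O(n)$ unknot tests, each taking time $2^{O(n)}$. Everything else takes polynomial time. ∎

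The implementation in [HSS25] also simplifies triangulations between crushes. Proposition 18 does not cover those extra moves, and we make no claim about practical running times.

## 6 NP certificate for the prime factorisation

We give two certificates that a knot is not composite, and then combine them with Proposition 18.

### 6.1 Certifying satellite and non-fibred knots

Let $d$ be the least power of $2$ with $d\geqslant9n+4$. The verifier triangulates $Y=\Sigma_d(K)$. A **surface certificate** consists of:

- the coordinates of a normal surface $S$ in $Y$; and
- for each component $N$ of the exterior of $S$, a certificate that the double of $N$ is irreducible.

The verifier checks that $S$ is connected and orientable, with genus between $1$ and $n$. It then triangulates the exterior, forms the doubles, and checks their certificates. Each double retracts onto $N$, which has a boundary component of positive genus, so each double has $b_1>0$. By Theorem 9(b), (d) and (e), the verification takes polynomial time.

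**Lemma 20.** *A composite knot has no accepted surface certificate. A prime knot that is a satellite or is not fibred has one of polynomial length.*

*Proof.* We use two standard facts. The double of $N$ is irreducible exactly when $N$ is irreducible with incompressible boundary. This holds for every component $N$ exactly when $Y$ is irreducible and $S$ is incompressible.

So an accepted certificate shows that $Y$ is irreducible, and then $K$ is not composite by Lemma 7. For the second statement, $Y$ is irreducible by Lemma 7, and we take $S$ from Proposition 11. Its coordinates have polynomial length by Theorem 9(c). ∎

### 6.2 Certifying fibred knots

The verifier computes $\Delta_K$ and factorises it over $\mathbb Z$, which takes polynomial time [LLL82]. A **covering certificate** begins with:

1. a certificate that $2g(K)\leqslant\deg\Delta_K$; and
2. a set $\mathcal P$ of primes, written in unary, such that each nonconstant irreducible factor of $\Delta_K$ has a nonzero root modulo some member of $\mathcal P$.

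Since $\Delta_K(1)=\pm1$, we may require these primes to be odd.

For every ordered pair $p,q\in\mathcal P$, allowing $p=q$, the verifier triangulates $Y=\Sigma_{(p-1)(q-1)}(K)$. It computes bases of $H^1(Y;\mathbb F_p)$ and $H^1(Y;\mathbb F_q)$. For every $u$ in the first basis and $v$ in the second, it builds the connected cover $Y_{u,v}$ corresponding to the kernel of
$$(u,v)\colon\pi_1(Y)\longrightarrow\mathbb F_p\times\mathbb F_q .$$
This cover has degree at most $pq$. The verifier computes its first Betti number. The rest of the certificate consists of:

3. a certificate of irreducibility for each $Y_{u,v}$ with $b_1(Y_{u,v})>0$.

The number and sizes of the covers are polynomial in $n$ and the unary length of $\mathcal P$. So the verification takes polynomial time.

**Lemma 21.** *A composite knot has no accepted covering certificate. A fibred prime knot has one of polynomial length.*

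*Proof.* Suppose that $K=K_1\#K_2$ with both summands nontrivial, and that items 1 and 2 are accepted. Then
$$2g(K_1)+2g(K_2)\leqslant\deg\Delta_{K_1}+\deg\Delta_{K_2}.$$
Since $\deg\Delta_{K_i}\leqslant2g(K_i)$, equality holds for both $i$. So neither $\Delta_{K_i}$ is constant. By item 2, there are $p,q\in\mathcal P$ such that $\Delta_{K_1}$ has a nonzero root $a$ modulo $p$, and $\Delta_{K_2}$ has a nonzero root modulo $q$.

Put $d=(p-1)(q-1)$ and $Y_i=\Sigma_d(K_i)$, so that $Y=Y_1\#Y_2$. Setting $s=a$ makes the presentation matrix of the Alexander module of $K_1$ singular over $\mathbb F_p$. Its cokernel is a nonzero $\mathbb F_p$-vector space. Since $a^d=1$, this cokernel is a quotient of $H_1(Y_1)$. Hence $H^1(Y_1;\mathbb F_p)\neq0$, and in the same way $H^1(Y_2;\mathbb F_q)\neq0$.

The first cohomology of $Y$ is the direct sum of that of $Y_1$ and that of $Y_2$. So, whichever bases the verifier uses, some basis element $u$ is nonzero on $\pi_1(Y_1)$, and some basis element $v$ is nonzero on $\pi_1(Y_2)$. Let $\Gamma$ be the image of $(u,v)$, and let $\Gamma_i$ be the image of $\pi_1(Y_i)$. Both $\Gamma_1$ and $\Gamma_2$ are nontrivial.

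The connected sum sphere lifts to $|\Gamma|$ spheres in $Y_{u,v}$. These cut $Y_{u,v}$ into
$$\frac{|\Gamma|}{|\Gamma_1|}+\frac{|\Gamma|}{|\Gamma_2|}\leqslant|\Gamma|$$
pieces. The dual graph has at least as many edges as vertices, so it contains a cycle. Thus $Y_{u,v}$ contains a non-separating sphere. It is therefore reducible and has $b_1>0$, so item 3 cannot be accepted.

Now let $K$ be fibred and prime. Item 1 exists by Theorem 9(a), since $\deg\Delta_K=2g(K)$. The determinant formula for $\Delta_K$ gives $\deg\Delta_K\leqslant n$ and $\log\|\Delta_K\|=O(n)$. By Mignotte's bound, every factor $f$ of $\Delta_K$ also has $\log\|f\|=O(n)$. Theorem 10 therefore gives a set $\mathcal P$ of at most $n$ primes, each bounded by a polynomial in $n$. The roots are nonzero because $\Delta_K(0)=\pm1$. Finally, every $Y_{u,v}$ is irreducible by Lemma 7, so item 3 exists by Theorem 9(b). ∎

### 6.3 Correctness of the certificate

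*Proof of Theorem 4.* The first part of the certificate is a sequence of normal spheres, starting in $(\mathcal T_0,\ell_0)$. The verifier checks that each sphere is suitable, and crushes it. It then computes diagrams $D_1,\dots,D_r$ of the final loops, using Proposition 18. For each $D_i$, the second part of the certificate supplies either:

- a certificate of unknottedness; or
- a certificate of knottedness, together with a surface certificate or a covering certificate.

If all checks succeed, the verifier outputs the diagrams of the second kind. The whole procedure takes polynomial time.

For (a), the output knots are nontrivial, and by Lemmas 20 and 21 they are not composite. By Proposition 18, they sum to $K$ and have $O(n)$ crossings in total. Schubert's theorem shows that they are the prime summands of $K$.

For (b), use the spheres found by Algorithm 19. There are $O(n)$ of them, each of polynomial bit length, and every resulting $D_i$ is trivial or prime. Theorem 9(a) supplies the certificates of unknottedness and knottedness. A prime $D_i$ has a covering certificate if it is fibred, and a surface certificate otherwise. All of these have polynomial length. ∎

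*Proof of Corollary 5.* Every input has an accepted certificate of polynomial length, and every accepted certificate reveals the exact number of prime summands. This number determines the answers to Problems 2 and 3, so both answers can be certified. ∎

## References

[AHT06] I. Agol, J. Hass and W. Thurston. The computational complexity of knot genus and spanning area. *Trans. Amer. Math. Soc.* 358 (2006).

[Bar25] F. Baroni. *Certifying hyperbolicity of fibred 3-manifolds*. DPhil thesis, University of Oxford, 2025.

[BS19] J. A. Baldwin and S. Sivek. On the complexity of torus knot recognition. *Trans. Amer. Math. Soc.* 371 (2019).

[BS26] J. A. Baldwin and S. Sivek. 3-manifold decision problems and Riemann hypotheses. arXiv:2611.06705.

[Bur14] B. A. Burton. A new approach to crushing 3-manifold triangulations. *Discrete Comput. Geom.* 52 (2014).

[BZ03] G. Burde and H. Zieschang. *Knots*, 2nd edition. De Gruyter, 2003.

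[CL99] D. Cooper and D. D. Long. Virtually Haken Dehn-filling. *J. Differential Geom.* 52 (1999).

[CT26] Cureton and Thorner. Preprint on the quasi-Riemann hypothesis for Dedekind zeta functions, 2026. Statement as quoted in [BS26] and arXiv:2610.37179.

[DOR22] N. M. Dunfield, M. Obeidin and C. G. Rudd. Computing a link diagram from its exterior. *SoCG 2022*.

[Dun85] M. J. Dunwoody. An equivariant sphere theorem. *Bull. London Math. Soc.* 17 (1985).

[HH19] R. Haraway III and N. R. Hoffman. On the complexity of cusped non-hyperbolicity. arXiv:1907.01675.

[HLP99] J. Hass, J. C. Lagarias and N. Pippenger. The computational complexity of knot and link problems. *J. ACM* 46 (1999).

[HSS25] A. He, E. Sedgwick and J. Spreer. A practical algorithm for knot factorisation. *SoCG 2025*; arXiv:2504.03942.

[JO84] W. Jaco and U. Oertel. An algorithm to decide if a 3-manifold is a Haken manifold. *Topology* 23 (1984).

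[JR03] W. Jaco and J. H. Rubinstein. 0-efficient triangulations of 3-manifolds. *J. Differential Geom.* 65 (2003).

[Kup14] G. Kuperberg. Knottedness is in NP, modulo GRH. *Adv. Math.* 256 (2014).

[Lac09] M. Lackenby. The crossing number of composite knots. *J. Topol.* 2 (2009).

[Lac21] M. Lackenby. The efficient certification of knottedness and Thurston norm. *Adv. Math.* 387 (2021).

[Li02] T. Li. Immersed essential surfaces in hyperbolic 3-manifolds. *Comm. Anal. Geom.* 10 (2002).

[Liu26] B. Liu. Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis. arXiv:2610.26835.

[LLL82] A. K. Lenstra, H. W. Lenstra and L. Lovász. Factoring polynomials with rational coefficients. *Math. Ann.* 261 (1982).

[Mat07] S. Matveev. *Algorithmic Topology and Classification of 3-Manifolds*, 2nd edition. Springer, 2007.

[MB84] J. W. Morgan and H. Bass (editors). *The Smith Conjecture*. Academic Press, 1984.

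[MSY82] W. Meeks, L. Simon and S.-T. Yau. Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature. *Ann. of Math.* 116 (1982).

[MY81] W. Meeks and S.-T. Yau. The equivariant Dehn's lemma and loop theorem. *Comment. Math. Helv.* 56 (1981).

[Sch49] H. Schubert. Die eindeutige Zerlegbarkeit eines Knotens in Primknoten. *S.-B. Heidelberger Akad. Wiss. Math.-Nat. Kl.* (1949).

[Thu82] W. P. Thurston. Three dimensional manifolds, Kleinian groups and hyperbolic geometry. *Bull. Amer. Math. Soc.* 6 (1982).
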